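\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newtheorem*{restatedmain}{Theorem~\ref{thm:main}}
\newtheorem*{restateddegree}{Theorem~\ref{thm:degree}}
\newtheorem*{restateddense}{Theorem~\ref{thm:dense}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\had}{\mathsf{had}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Free}[1]{\mathcal{F}_{\mathsf{im}}(#1)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Nb}{\overline{N}}
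\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Treewidth versus Hadwiger number: The linear bound]{Treewidth versus Hadwiger number:\\ Graph classes excluding a planar induced minor are linearly treewidth-Hadwiger bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell et al.~(arXiv 2024) conjectured that if treewidth is bounded by some function of the Hadwiger number in a hereditary graph class, then it is bounded by a linear one.
We prove this conjecture: for every planar graph~$H$ there is a constant~$C$ such that $\tw(G)\le C\cdot\had(G)$ for every graph~$G$ excluding~$H$ as an induced minor.
Only polynomial bounds were known in this generality, and Dallard, Gollin, and Munaro had obtained a bound in $O(h\log h)$, where $h$ is the Hadwiger number, for classes with dominated balanced separators.
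Along the way, we show that graphs excluding any fixed graph as an induced minor have average degree at most linear in their Hadwiger number.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{treewidth} $\tw(G)$ and the \emph{Hadwiger number} $\had(G)$, which is the order of a largest complete minor of~$G$, are two basic measures of the complexity of a graph~$G$.
A large complete minor forces large treewidth, since $\had(G)\le\tw(G)+1$.
Planar grids show that large treewidth does not force a large complete minor, but in many classes of graphs it does.
Following Campbell et al.~\cite{Campbell}, a hereditary class~$\mathcal G$ is \emph{$(\tw,\had)$-bounded} if some function~$f$ satisfies $\tw(G)\le f(\had(G))$ for all $G\in\mathcal G$.
It is \emph{linearly $(\tw,\had)$-bounded} if one can take $f(h)\in O(h)$.

These classes are described by \emph{induced minors}, the graphs obtained by vertex deletions and edge contractions.
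We write $\Free{H}$ for the class of graphs that have no induced minor isomorphic to~$H$.

\begin{theorem}[Campbell et al.~\cite{Campbell}]\label{thm:campbell}
A hereditary class is $(\tw,\had)$-bounded if and only if it is contained in $\Free{H}$ for some planar graph~$H$.
\end{theorem}

Their argument passes through the Grid Theorem.
With the bound of Chuzhoy and Tan~\cite{ChuzhoyTan}, it yields $f(h)\in O(h^9(\log h)^{O(1)})$, and the recent grid theorem of Hajiaghayi~\cite{Hajiaghayi} lowers the exponent to~$6$.
As noted in~\cite{Campbell}, this route cannot give a subquadratic bound for a class containing all complete graphs.
Nevertheless, they made the following conjecture.

\begin{conjecture}[Campbell et al.~\cite{Campbell}]\label{conj:main}
If a hereditary class is $(\tw,\had)$-bounded, then it is linearly $(\tw,\had)$-bounded.
\end{conjecture}

Linear bounds were known for circle graphs~\cite{HIMW}, and for outer-string graphs, their analogues on surfaces, and low-rank perturbations of circle graphs~\cite{Campbell}.
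The work closest to ours is that of Dallard, Gollin, and Munaro~\cite{DGM}.
They proved linear bounds for even-hole-free graphs and for classes of bounded tree-independence number, as well as the following general result.
A class has \emph{dominated binary-weighted balanced separators} if there are constants $d$ and $c<1$ with this property: for each graph~$G$ in the class and each $X\subseteq V(G)$, one can delete the closed neighbourhood of at most~$d$ vertices so that no component contains more than $c|X|$ vertices of~$X$.

\begin{theorem}[Dallard, Gollin, Munaro~\cite{DGM}]\label{thm:dgm}
Every hereditary class with dominated binary-weighted balanced separators is $(\tw,\had)$-bounded with $f(h)\in O(h\log h)$.
\end{theorem}

They also obtained a linear bound when, in addition, a complete bipartite graph is excluded as an induced minor.
Gartland and Lokshtanov (see~\cite{Gartland}) conjectured that $\Free H$ has such separators for every planar~$H$.
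This is known only for special families of graphs~$H$; see~\cite{CMPR,DGM}.

Our main result removes both the separator hypothesis and the logarithmic factor from Theorem~\ref{thm:dgm}.

\begin{theorem}\label{thm:main}
For every planar graph~$H$ there is a constant~$C$ such that every $G\in\Free{H}$ satisfies $\tw(G)\le C\cdot\had(G)$.
\end{theorem}

Thus treewidth and Hadwiger number agree up to a constant factor in $\Free H$.
The planarity of~$H$ is necessary by Theorem~\ref{thm:campbell}.
We do not try to optimise~$C$, and our proof does not decide the conjecture of Gartland and Lokshtanov.

Campbell et al.~\cite{Campbell} showed that every proper vertex-minor-closed class is $(\tw,\had)$-bounded, and singled out these classes as a case of their conjecture.
Theorems~\ref{thm:campbell} and~\ref{thm:main} give the following.

\begin{corollary}
Conjecture~\ref{conj:main} is true.
In particular, every proper vertex-minor-closed class is linearly $(\tw,\had)$-bounded.
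\end{corollary}

One part of the proof does not use planarity.
Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} showed that graphs of Hadwiger number~$h$ have average degree $O(h\sqrt{\log h})$, and that this is best possible.
Our final result is that the factor $\sqrt{\log h}$ disappears once any induced minor is excluded.

\begin{theorem}\label{thm:degree}
For every graph~$H$ there is a constant~$C$ such that every $G\in\Free H$ has average degree at most $C\cdot\had(G)$.
\end{theorem}

\subsection{Overview of the proofs}

Let $G\in\Free H$, and suppose that $k=\tw(G)+1$ is much larger than $\had(G)$.
Two vertex sets \emph{touch} if they intersect or are joined by an edge.

The Hadwiger number enters through one fact: among $\Omega(k)$ disjoint connected sets, only a small fraction of the pairs touch (Lemma~\ref{lem:sparse}).
This follows from Theorem~\ref{thm:dense}, which says that dense graphs in $\Free H$ have complete minors of linear order.
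With the Kostochka--Thomason bound in its place, Sections~\ref{sec:method}--\ref{sec:combining} would give the bound $O(h\sqrt{\log h})$.

In Section~\ref{sec:method} we prove a rerouting theorem (Theorem~\ref{thm:reroute}).
Given $\Omega(k)$ disjoint connected sets and a somewhat smaller linkage, we can reroute the linkage so that a typical path touches few of the sets.
Otherwise a bounded random sample of the paths, together with pieces of the sets, forms a subdivided graph of large treewidth as an induced minor.
This is the only place where planarity is used.

In Section~\ref{sec:branch} we find $\Omega(k)$ disjoint connected sets whose neighbourhoods are well linked to each other, and choose branch sets for~$H$ among them.
For this we use the method of Korhonen and Lokshtanov~\cite{KL}, who construct induced minors by sampling from a flow of low congestion.
The flow comes from duality and a theorem of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS}.
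A metric version of a result from~\cite{CSSS} was used in a similar way by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW}.

In Section~\ref{sec:combining} we join the branch sets one pair at a time, rerouting the remaining linkages before each choice.
This scheme, and the slicing of a minimal linkage in Section~\ref{sec:method}, are adapted from the proof of the Grid Theorem by Diestel, Jensen, Gorbunov, and Thomassen~\cite{DJGT}.

Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}.
In a highly connected graph without a linear complete minor, there are many small sets that do not touch each other.
We use them to build an induced minor, choosing the branch sets in rounds while keeping track of the candidates for the subdivision vertices.
Different candidate sets favour different choices.
We reconcile them by a fixed-point argument inspired by the stable lotteries of social choice theory~\cite{CJMW,JMW}.

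\section{Preliminaries}\label{sec:prelims}

Graphs are finite, simple, and nonempty, and undefined terminology follows~\cite{Diestel}.
We write $[n]=\{1,\dots,n\}$.
For $X\subseteq V(G)$, let $N[X]$ be the closed neighbourhood of~$X$ and let $\Nb(X)=V(G)\setminus N[X]$.
A set is \emph{connected} if it is nonempty and induces a connected subgraph.
Sets that do not touch are \emph{anticomplete}; in particular, they are disjoint.
We identify a path with its vertex set and a vertex with its singleton.
For real $x>0$, a graph is \emph{$x$-connected} if it is $\lceil x\rceil$-connected.
All random objects below have finitely many outcomes.

\subsection{Touching graphs}

The \emph{touching graph} of an indexed family of connected sets has a vertex for each index, and two indices are adjacent if their sets touch.
The sets may overlap or coincide.
If they are disjoint, then the touching graph is an induced minor of~$G$.

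Let $J^{(1)}$ be the graph obtained from~$J$ by subdividing every edge once.
For $t\ge3$, we abbreviate $\F_t=\Free{K_t^{(1)}}$.

\begin{lemma}\label{lem:touch}
Suppose that the touching graph of a family of connected sets in~$G$ contains an induced subdivision of~$J^{(1)}$.
Then $J^{(1)}$ and all minors of~$J$ are induced minors of~$G$.
\end{lemma}

\begin{proof}
For $x\in V(J)$, let $U_x$ be the set representing~$x$.
For $e\in E(J)$, let $W_e$ be the union of the sets representing the inner vertices of the path that replaces~$e$.
All these sets are connected, and two of them touch exactly when they are $U_x$ and $W_e$ with $x\in e$.
For $e=xy$, replace $W_e$ by the interior of a shortest path from $U_x$ to $U_y$ in $G[U_x\cup W_e\cup U_y]$.
The sets are now disjoint and have touching graph~$J^{(1)}$.

Given a minor model of a graph~$H$ in~$J$, add to each branch set the subdivision vertices of the edges inside it.
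For each edge of~$H$, also add the subdivision vertex of one edge between the two branch sets to one of them.
This shows that $H$ is an induced minor of~$J^{(1)}$.
\end{proof}

Consequently, $\Free H\subseteq\F_t$ whenever $t\ge|V(H)|$.
Moreover, if $G\in\F_t$, then no touching graph of connected sets in~$G$ contains an induced subdivision of~$K_t^{(1)}$.

\subsection{Linkages and treewidth}

An \emph{$(A,B)$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last vertex; it may consist of a single vertex.
An \emph{$(A,B)$-linkage} is a set of disjoint $(A,B)$-paths, and an \emph{$(A,B)$-separator} is a vertex set meeting every $(A,B)$-path.
We use Menger's Theorem freely.

A \emph{bramble} is a family of pairwise touching connected sets.
Its \emph{order} is the minimum size of a set meeting all its members.

\begin{theorem}[Seymour, Thomas~\cite{ST}]\label{thm:bramble}
The maximum order of a bramble in~$G$ is $\tw(G)+1$.
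\end{theorem}

\begin{theorem}[Robertson, Seymour~\cite{GM5}]\label{thm:grid}
For every planar graph~$H$ there is an integer $s\ge2$ such that every graph of treewidth at least $s-1$ contains $H$ as a minor.
\end{theorem}

A set~$X$ is \emph{well-linked} if, for all disjoint $A,B\subseteq X$, there is an $(A,B)$-linkage of size $\min\{|A|,|B|\}$.

\begin{lemma}[see Reed~\cite{Reed}]\label{lem:welllinked}
Every graph~$G$ has a well-linked set of size $\tw(G)+1$.
\end{lemma}

\begin{proof}
Let $X$ be a smallest set meeting all members of a bramble of maximum order.
Suppose that $A,B\subseteq X$ have an $(A,B)$-separator~$Z$ with $|Z|<\min\{|A|,|B|\}$.
The members of the bramble that avoid~$Z$ lie in one component of $G-Z$, so they all miss~$A$ or they all miss~$B$.
By symmetry, assume the former.
Then $(X\setminus A)\cup Z$ meets every member and is smaller than~$X$, a contradiction.
\end{proof}

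\subsection{Clique minors and induced subdivisions}

We need four further results.

\begin{theorem}[Duchet, Meyniel~\cite{DM}]\label{thm:dm}
Every graph~$G$ has an independent set of size at least $|V(G)|/(2\had(G))$.
\end{theorem}

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
For every positive integer~$\kappa$, every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph.
\end{theorem}

\begin{theorem}[K\"uhn, Osthus~\cite{KO}]\label{thm:ko}
For every graph~$J$ and every positive integer~$s$ there is an integer~$d$ such that every graph of average degree at least~$d$ contains $K_{s,s}$ as a subgraph or contains an induced subdivision of~$J$.
\end{theorem}

\begin{theorem}[Chudnovsky, Scott, Seymour, Spirkl~\cite{CSSS}]\label{thm:csss}
For every graph~$J$ there is $\eps_0\in(0,1)$ such that every graph on $n\ge2$ vertices with no induced subdivision of~$J$ has a vertex of degree at least $\eps_0n$, or two anticomplete sets each of size at least~$\eps_0n$.
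\end{theorem}

From now on, $\eps_0=\eps_0(t)$ denotes this constant for $J=K_t^{(1)}$.

\section{The main method}\label{sec:method}

We begin with the case of dense graphs.

\begin{theorem}\label{thm:dense}
For every integer $t\ge3$ and every $\eps>0$ there is $c>0$ such that, for every positive integer~$n$, each graph $G\in\F_t$ with at most $n$ vertices and at least $\eps n^2$ edges satisfies $\had(G)\ge cn$.
\end{theorem}

Its proof is deferred to Section~\ref{sec:dense}.
We apply it in the following form.

\begin{lemma}\label{lem:sparse}
For every $t\ge3$ and $\delta\in(0,1)$ there is an integer~$K$ with the following property.
Let $G\in\F_t$, and let $\cP$ be a family of $p\ge K\had(G)$ disjoint connected sets in~$G$. Then
\begin{enumerate}
\item at most $\delta p^2$ of the $p^2$ ordered pairs of members of~$\cP$ touch, and
\item at most $\delta p$ vertices of~$G$ touch $\delta p$ or more members of~$\cP$.
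\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:dense} for $\eps=\delta^2/32$, and take $K>\max\{2/\delta,1/c\}$.
Then no induced minor of~$G$ has at most $2p$ vertices and at least $\delta^2p^2/8$ edges.

If (i) fails, then the touching graph of~$\cP$ has at least $(\delta p^2-p)/2\ge\delta p^2/4$ edges, a contradiction.
If (ii) fails, take a set~$W$ of $\lfloor\delta p/2\rfloor\ge\delta p/4$ vertices, each touching at least $\delta p$ members.
Each of them touches at least $\delta p/2$ members that avoid~$W$.
These members and the singletons from~$W$ have a touching graph with at least $\delta^2p^2/8$ edges, again a contradiction.
\end{proof}

The next theorem is our main tool.

\begin{theorem}\label{thm:reroute}
For every planar graph~$H$ and every $\eps\in(0,1)$ there is an integer~$K$ with the following property.
Let $G\in\Free H$, and let $p,q$ be integers with $p\ge K\had(G)$ and $q\ge Kp$.
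Let $\cQ$ be a family of at most~$q$ disjoint connected sets in~$G$, and suppose that $G$ has an $(A,B)$-linkage of size~$p$.
Then $G$ has an $(A,B)$-linkage~$\cP$ of size~$p$ such that at most $\eps pq$ pairs in $\cP\times\cQ$ touch.
\end{theorem}

\begin{proof}
Let $s$ be given by Theorem~\ref{thm:grid}, and set
\[
r=\lceil 8s/\eps\rceil,\qquad T=4s^2\,2^{r^2},\qquad \delta=\frac1{20r^3T^2}.
\]
Choose $K\ge10T/\eps$ large enough for Lemma~\ref{lem:sparse} with $t=\max\{3,|V(H)|\}$ and this~$\delta$.
We call the members of~$\cQ$ \emph{columns}.

\step{Step 1: Contracting inside the columns.}
Contract edges inside columns for as long as an $(A,B)$-linkage of size~$p$ remains.
Here a contracted vertex belongs to~$A$ if one of the two original vertices did, and likewise for~$B$.
This preserves the hypotheses.
Every $(A,B)$-linkage of the contracted graph lifts to one of the original graph without creating touching pairs.
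So we may assume that no such contraction is possible.
By Menger's Theorem, the ends of every edge inside a column then lie in an $(A,B)$-separator of size~$p$.

Let $\cP$ be an $(A,B)$-linkage consisting of $p$ induced paths, which we call \emph{rows}.
Suppose for a contradiction that more than $\eps pq$ pairs in $\cP\times\cQ$ touch.
Call a column \emph{good} if it touches at least $\eps p/2$ rows, while each of its vertices touches fewer than $\delta p$ rows.
By Lemma~\ref{lem:sparse}(ii), there are at least $\eps q/2-\delta p\ge3pT+1$ good columns.
As $\delta\le\eps/2$, every good column contains an edge, and so meets an $(A,B)$-separator of size~$p$.

\step{Step 2: Slices.}
A \emph{cut} is a function $f\colon V(G)\to\{0,1,2\}$ that changes by at most~$1$ along each edge, is at most~$1$ on~$A$, and is at least~$1$ on~$B$.
The set $f^{-1}(1)$ is then an $(A,B)$-separator, so it has at least~$p$ vertices.
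We call $f$ \emph{tight} if it has exactly~$p$.
Every $(A,B)$-separator of size~$p$ arises from a tight cut: assign~$0$ to the components of its complement that meet~$A$, and $2$ to the other components.

For each good column, choose a tight cut taking the value~$1$ somewhere on it.
At every vertex, sort the values of these cuts in nonincreasing order.
This gives functions $f_1\ge f_2\ge\cdots$.
They are cuts, since sorting two lists that differ entrywise by at most~$1$ preserves that property.
The total number of values equal to~$1$ is unchanged, so they are all tight.
Moreover, every good column~$Q$ meets $f_{l(Q)}^{-1}(1)$ for some index~$l(Q)$.

Take good columns $Q^0,\dots,Q^{3pT}$ in nondecreasing order of this index.
For $0\le j\le T$, let $g_j=f_{l(Q^{3pj})}$ and $Y_j=g_j^{-1}(1)$, and let $Y=Y_0\cup\dots\cup Y_T$.
For $j\in[T]$, define
\[
V_j=\{v: g_{j-1}(v)=2\text{ and }g_j(v)=0\}.
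\]
The sets $V_1,\dots,V_T,Y$ are disjoint and $N[V_j]\subseteq V_j\cup Y$.
In particular, $V_1,\dots,V_T$ are pairwise anticomplete.
Each row contains exactly one vertex of~$Y_j$, and $g_j$ equals~$0$ before this vertex and~$2$ after it.
Hence a row meets~$V_j$ in the subpath strictly between its vertices in $Y_{j-1}$ and~$Y_j$, and these subpaths occur in order along the row.

Each of the $3p$ columns $Q^m$ with $3p(j-1)<m\le3pj$ has a vertex~$v$ with $g_{j-1}(v)\ge1\ge g_j(v)$.
Being connected, such a column lies in~$V_j$ unless it meets $Y_{j-1}\cup Y_j$.
So $V_j$ contains $p$ good columns.
By Lemma~\ref{lem:sparse}(ii), at most $|Y|\delta p+\delta p^2\le(T+2)\delta p^2$ pairs consisting of a vertex of~$Y$ and one of these columns touch.
We may therefore fix a good column $Q_j\subseteq V_j$ that touches at most $(T+2)\delta p$ vertices of~$Y$.

\step{Step 3: Sampling rows.}
For each~$j$, fix a walk in $G[Q_j]$ that visits every vertex of~$Q_j$.
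For a row~$R$ touching~$Q_j$, let $a_j(R)$ be the first position of the walk that touches~$R$.
If $a_j(R')\le a_j(R)$, let $b_j(R',R)$ be the last position, not later than $a_j(R)$, that touches~$R'$.

Choose rows $R_1,\dots,R_r$ uniformly and independently.
Consider the following conditions, for all $j\in[T]$ and all distinct $i,i',i''\in[r]$.
\begin{enumerate}[label=(\alph*)]
\item $R_i$ and $R_{i'}$ are anticomplete.
\item No vertex of $R_i\cap Y$ touches~$Q_j$.
\item The position $a_j(R_i)$, if defined, does not touch~$R_{i'}$.
The position $b_j(R_{i'},R_i)$, if defined, does not touch~$R_{i''}$.
\end{enumerate}
Condition (a) fails with probability at most $r^2\delta$, by Lemma~\ref{lem:sparse}(i).
Condition (b) fails with probability at most $rT(T+2)\delta$, by the choice of the~$Q_j$.
In (c), each position is independent of the row it is tested against, and $Q_j$ is good.
So (c) fails with probability at most $2Tr^3\delta$.
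The sum of these bounds is less than~$1/3$.

The number of indices~$i$ for which $R_i$ touches $Q_j$ is binomial with mean at least $\eps r/2\ge4s\ge8$.
By Chebyshev's inequality, it is at least~$s$ with probability at least~$1/2$.
Hence, with probability at least~$1/3$, this happens for at least $T/4$ values of~$j$.
Fix a sample for which this event and (a)--(c) all hold.

Consider one of these values of~$j$.
By (c), the positions $a_j(R_i)$ are distinct, and we order the sampled rows touching~$Q_j$ accordingly.
For each row $R_i$ in this order other than the first, choose an earlier row $R_{i'}$ with $b_j(R_{i'},R_i)$ maximum.
By (c), the part of the walk from $b_j(R_{i'},R_i)$ to $a_j(R_i)$ touches $R_i$ and $R_{i'}$ and no other sampled row.
Call its vertex set a \emph{rung} for~$ii'$.
The pairs $ii'$ obtained in this way for the first~$s$ rows form a tree on $s$ elements of~$[r]$.

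\step{Step 4: Finding $H$.}
By the choice of~$T$, the same tree~$F$ arises for $s(s-1)$ values of~$j$.
Split these values into $s$ consecutive groups of size $s-1$.
Within each group, assign the $s-1$ edges of~$F$ bijectively to the values~$j$, and take a rung in~$Q_j$ for the edge assigned to~$j$.

Let $J$ be the graph whose vertices are the pairs $(i,j)$, where $i\in V(F)$ and $j$ is one of the chosen values.
It has an edge $(i,j)(i,j')$ whenever $j,j'$ are consecutive chosen values, and an edge $(i,j)(i',j)$ whenever $ii'$ is assigned to~$j$.
The vertices with a fixed~$i$ form a connected set, and so do the vertices with $j$ in a fixed group.
The unions of one set of each kind form a bramble of order at least~$s$.
Thus $H$ is a minor of~$J$, by Theorems~\ref{thm:bramble} and~\ref{thm:grid}.

Now consider three kinds of sets in~$G$: the segments $R_i\cap V_j$ for $(i,j)\in V(J)$, the subpaths of $R_i$ between consecutive such segments, and the chosen rungs.
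By (b), the column $Q_j$ touches $R_i$ only in $R_i\cap V_j$, so the segments are nonempty.
The subpaths between them are nonempty since they meet~$Y$.
The rows are induced and satisfy (a), and the rungs lie in distinct sets~$V_j$.
So the touching graph of this family is~$J^{(1)}$.
By Lemma~\ref{lem:touch}, $H$ is an induced minor of~$G$, a contradiction.
\end{proof}

\section{From well-linked sets to branch sets}\label{sec:branch}

Fix a well-linked set~$X$ in~$G$.
For $S\subseteq V(G)$, let $\rho(S)$ be the minimum size of an $(N[S],X)$-separator, which is also the maximum size of an $(N[S],X)$-linkage.
Note that $\rho(S\cup S')\le\rho(S)+\rho(S')$.

\begin{lemma}\label{lem:large}
For every $t\ge3$ there is $\delta>0$ with the following property.
If $G\in\F_t$ has a well-linked set~$X$ of size $k\ge4$, then $G$ has at least $\delta k$ disjoint connected sets~$B$ with $\rho(B)\ge\delta k$.
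\end{lemma}

\begin{proof}
Let $\sigma=\min\{\eps_0/2,\,1/(9t^2)\}$ and $\delta=\sigma/(300t^4)$, and suppose that the conclusion fails.
A \emph{routing} assigns to each $(x,y)\in X^2$ a set $P(x,y)$ that is either empty, or connected with $x,y\in P(x,y)$ and $\rho(P(x,y))\le6\delta k$.
We also require that at most $2\sigma k^2$ of these sets are empty.

\begin{claim}
For every probability measure~$\ell$ on $V(G)$ there is a routing with $\ell(P(x,y))\le12/(\sigma k)$ for all $x,y\in X$.
\end{claim}

Call a path~$P$ \emph{cheap} if $\rho(P)<\delta k$ and $\ell(P)\le2/(\sigma k)$.
In any family of disjoint paths, fewer than $\delta k+\sigma k/2\le\sigma k$ are not cheap.
This has two consequences.
First, any two disjoint subsets of~$X$ of size at least $\sigma k$ are joined by a cheap path.
Second, the set~$X_0$ of vertices of~$X$ that are cheap one-vertex paths has size at least~$k/2$.

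For $x\in X_0$, let $U_x$ be the union of all cheap paths that have $x$ as an end.
The touching graph of $(U_x)_{x\in X_0}$ has no two anticomplete sets of size at least~$\sigma k$.
By Lemma~\ref{lem:touch} and Theorem~\ref{thm:csss}, some $x_0\in X_0$ therefore has a set~$A$ of at least $\sigma k$ neighbours in this graph.
Let $X'$ be the set of vertices of~$X$ joined to~$A$ by a cheap path, so that $A\subseteq X'$.
Then $|X\setminus X'|<\sigma k$.
Each vertex of~$X'$ lies, together with~$x_0$, in a connected union of at most three cheap paths.
So for $x,y\in X'$ we can take $P(x,y)$ to be a connected union of at most six cheap paths.
Setting $P(x,y)=\emptyset$ for all other pairs proves the claim.

\smallskip
By the claim and the minimax theorem, there is a random routing~$P$ such that
\begin{equation}\label{eq:congestion}
\Pr\bigl(v\in P(x,y)\bigr)\le\frac{12}{\sigma k}\qquad\text{for every }v\in V(G),
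\end{equation}
where $x,y\in X$ are uniform and independent of each other and of~$P$.

Let $J$ be obtained from $K_t$ by subdividing each edge twice, so $|E(J)|\le3t^2/2$.
Choose a uniform vertex $x_u\in X$ for each $u\in V(J)$, and a copy of the random routing for each edge of~$J$, all independently.
For $e=uv\in E(J)$, let $P_e$ be the set that the routing of~$e$ assigns to $(x_u,x_v)$.
Some $P_e$ is empty with probability at most $3\sigma t^2\le1/3$.

If $e$ and $e'$ have no common end, then $P_e$ and $P_{e'}$ are independent.
Given~$P_e$, take an $(N[P_e],X)$-separator~$Z$ of size at most~$6\delta k$.
If $P_{e'}$ touches~$P_e$, then it is a connected set meeting both $N[P_e]$ and~$X$, so it meets~$Z$.
By~\eqref{eq:congestion}, this has probability at most $72\delta/\sigma$.
There are at most $2t^4$ such pairs of edges, and $144t^4\delta/\sigma<1/2$.

Hence there is an outcome in which all the sets $P_e$ are connected, and two of them touch exactly when their edges share an end.
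Represent each vertex of~$K_t$ by the union of the sets~$P_e$ over the edges~$e$ of~$J$ incident with it.
Represent each edge of~$K_t$ by the set $P_e$ of the middle edge~$e$ of its path in~$J$.
These sets have touching graph $K_t^{(1)}$, contrary to Lemma~\ref{lem:touch}.
\end{proof}

By Theorem~\ref{thm:reroute}, a few random sets from Lemma~\ref{lem:large} do not obstruct the linkages between each other.

\begin{lemma}\label{lem:branch}
Let $H$ be planar and let $t=\max\{3,|V(H)|\}$.
There are constants $C_0,\gamma>0$ with the following property.
If $G\in\Free H$ and $k\coloneqq\tw(G)+1\ge C_0\had(G)$, then $G$ has pairwise anticomplete connected sets $B_1,\dots,B_t$ such that, for all $i<j$, there is an $(N[B_i],N[B_j])$-linkage of size at least $\gamma k$ whose paths touch no $B_l$ with $l\notin\{i,j\}$.
\end{lemma}

\begin{proof}
Let $\eps=1/(2t^3)$, and choose~$K$ large enough for Theorem~\ref{thm:reroute} and Lemma~\ref{lem:sparse} with error parameter~$\eps$.
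Let $\delta$ be given by Lemma~\ref{lem:large}, and let $p=\lfloor\delta k/(2K)\rfloor$.
For $C_0$ large, we have $k\ge4$ and $p\ge\delta k/(4K)\ge K\had(G)$.
By Lemmas~\ref{lem:welllinked} and~\ref{lem:large}, there are a well-linked set~$X$ of size~$k$ and a family~$\cB$ of $q\ge\delta k$ disjoint connected sets~$B$ with $\rho(B)\ge\delta k$.

For $B,B'\in\cB$, every $(N[B],N[B'])$-separator~$Z$ has size at least $\delta k/2$.
Otherwise, more than $\delta k/2$ vertices of~$X$ can be reached from $N[B]$ in $G-Z$, and the same holds for~$N[B']$.
These two subsets of~$X$ are disjoint and are separated by~$Z$, although $X$ is well-linked.
So Theorem~\ref{thm:reroute} provides an $(N[B],N[B'])$-linkage $\cP(B,B')$ of size~$p$ such that at most $\eps pq$ pairs in $\cP(B,B')\times\cB$ touch.

Choose $B_1,\dots,B_t\in\cB$ uniformly and independently.
By Lemma~\ref{lem:sparse}(i), two of them touch with probability at most $t^2\eps/2$.
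For $i<j$, the expected number of paths in $\cP(B_i,B_j)$ touching some $B_l$ with $l\notin\{i,j\}$ is at most $t\eps p$.
So this number exceeds $p/2$ with probability at most~$2t\eps$.
Since $t^2\eps/2+t^3\eps<1$, some outcome satisfies the lemma with $\gamma=\delta/(8K)$.
\end{proof}

\section{Combining the results}\label{sec:combining}

We now deduce the two theorems from the introduction.

\begin{restatedmain}
For every planar graph~$H$ there is a constant~$C$ such that every $G\in\Free{H}$ satisfies $\tw(G)\le C\cdot\had(G)$.
\end{restatedmain}

\begin{proof}
Let $t,C_0,\gamma$ be as in Lemma~\ref{lem:branch}, and let $e_1,\dots,e_s$ be the two-element subsets of~$[t]$.
Let $\eps=1/(8s)$, and choose~$K$ large enough for Theorem~\ref{thm:reroute} and Lemma~\ref{lem:sparse} with error parameter~$\eps$.
Suppose that $G\in\Free H$ has $k\coloneqq\tw(G)+1\ge C\had(G)$.
Define $n_0=\lfloor\gamma k\rfloor$ and $n_{a+1}=\lfloor n_a/(2K)\rfloor$.
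We take $C\ge C_0$ so large that $n_s\ge K\had(G)$.

Let $B_1,\dots,B_t$ be given by Lemma~\ref{lem:branch}.
We construct pairwise anticomplete paths $Q_1,\dots,Q_s$ such that $Q_a$ touches $B_l$ exactly when $l\in e_a$.
After $Q_1,\dots,Q_a$ have been chosen, we maintain the following invariant.
For each $e=\{i,j\}$ among $e_{a+1},\dots,e_s$, the graph
\[
G_e=G-\bigcup_{l\notin e}N[B_l]-\bigcup_{b\le a}N[Q_b]
\]
contains $n_a$ disjoint $(N[B_i],N[B_j])$-paths.
This holds for $a=0$.

Suppose that it holds for some $a<s$, and set $q=n_a$ and $p=2n_{a+1}$.
Let $\cQ$ be the linkage of size~$q$ for~$e_{a+1}$.
The interiors of its paths avoid $N[B_l]$ for every $l\in[t]$, so they lie in every~$G_e$.
For each pair~$e$ after $e_{a+1}$, apply Theorem~\ref{thm:reroute} in~$G_e$ to the family of nonempty interiors.
We obtain a linkage~$\cP_e$ of size~$p$ for~$e$ in~$G_e$, with at most $\eps pq$ touching pairs consisting of a path of~$\cP_e$ and an interior.

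The paths of~$\cQ$ have at most $2q$ ends.
By Lemma~\ref{lem:sparse}(ii), all but at most $\eps p$ of these ends touch fewer than $\eps p$ paths of~$\cP_e$.
Hence the number of touching pairs in $\cP_e\times\cQ$ is at most
\[
\eps pq+2q\cdot\eps p+\eps p\cdot p\le4\eps pq.
\]
Summing over~$e$, some $Q_{a+1}\in\cQ$ touches at most $4s\eps p=p/2$ paths of the linkages~$\cP_e$ in total.
Discarding those paths restores the invariant.

The sets $B_1,\dots,B_t,Q_1,\dots,Q_s$ have touching graph~$K_t^{(1)}$.
By Lemma~\ref{lem:touch}, $H$ is an induced minor of~$G$, a contradiction.
\end{proof}

\begin{restateddegree}
For every graph~$H$ there is a constant~$C$ such that every $G\in\Free H$ has average degree at most $C\cdot\had(G)$.
\end{restateddegree}

\begin{proof}
We use the standard reduction to a small dense minor.
Suppose that $G$ has average degree at least~$2d$, where $d$ is a positive integer.
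Let $G'$ be a minimal minor of~$G$ with $|E(G')|\ge d|V(G')|$.
Then $|E(G')|=d|V(G')|$, no vertex is isolated, and every edge lies in at least~$d$ triangles.
The neighbourhood of a vertex of minimum degree thus has at most $2d$ vertices and spans at least $d^2/2$ edges.
The touching graph of the corresponding branch sets is an induced minor of~$G$.
Theorem~\ref{thm:dense}, with $t=\max\{3,|V(H)|\}$, $n=2d$, and $\eps=1/8$, gives $\had(G)\ge2cd$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:dense}}{Proof of Theorem 3.1}}\label{sec:dense}

This section uses only the results of Section~\ref{sec:prelims}.
We first record how a small Hadwiger number produces anticomplete sets in a highly connected graph.

\begin{lemma}\label{lem:extend}
Let $\eps\in(0,1)$ and let $G$ be an $\eps n$-connected graph on $n$ vertices.
\begin{enumerate}
\item If $|Y|\le\eps n/2$, then every nonempty $S\subseteq V(G)\setminus Y$ is contained in a connected set that avoids~$Y$ and has at most $6|S|/\eps$ vertices.
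\item For all $b,C\ge1$ there is $c>0$, depending only on $\eps,b,C$, such that the following holds if $\had(G)<cn$.
Let $\cW$ be a family of at least $n/C$ disjoint nonempty sets of size at most~$b$.
Let $S$ be a random set of size at most~$b$ with $\Pr(y\in S)\le C/n$ for all $y\in V(G)$.
Then some outcome of~$S$ is anticomplete to some member of~$\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $G-Y$ is connected and has minimum degree at least $\eps n/2$.
Taking every third vertex of a shortest path in it gives disjoint closed neighbourhoods, so such a path has at most $6/\eps$ vertices.
Join one vertex of~$S$ to all the others by shortest paths.

(ii) Suppose not, and let $h=\had(G)+1\le2cn$.
For $c$ small, we have $bhC/n<1$, so we can greedily choose disjoint outcomes $S_1,\dots,S_h$ of~$S$.
We also have $n/C\ge(b+1)h$, so there are distinct $U_1,\dots,U_h\in\cW$ that avoid all of them.
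Finally, $12bh/\eps\le\eps n/2$, so by (i) the sets $S_i\cup U_i$ can be extended, one at a time, to disjoint connected sets.
Every $S_i$ touches every~$U_j$, so these sets form a model of~$K_h$, a contradiction.
\end{proof}

Next we put Theorem~\ref{thm:csss} into a weighted form.

\begin{lemma}\label{lem:weighted}
Let $G\in\F_t$, let $r$ be a positive integer, and let $\beta=\eps_0^r/2$.
Let $\nu$ be a probability measure on $V(G)$ such that two independent $\nu$-random vertices touch with probability at most~$\beta/4$.
Then there are $r$ pairwise anticomplete sets, each of measure at least~$\beta$.
\end{lemma}

\begin{proof}
For any probability measure~$\mu$ on $V(G)$, either $\mu(N[y])\ge\eps_0$ for some $y$ in its support, or there are two anticomplete sets of measure at least~$\eps_0$.
For rational~$\mu$, this is Theorem~\ref{thm:csss} applied to the touching graph of a family containing each singleton~$\{y\}$ with multiplicity proportional to~$\mu(y)$.
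The general case follows by taking limits.

Let $V_0=\{y:\nu(N[y])\le\beta/2\}$, so $\nu(V_0)\ge1/2$.
Suppose that $j<r$ and that $V_j\subseteq V_0$ has $\nu(V_j)\ge\eps_0^j/2$.
Under $\nu$ conditioned on~$V_j$, the closed neighbourhood of a vertex of~$V_j$ has measure at most $\beta/\eps_0^j<\eps_0$.
So $V_j$ contains anticomplete sets $A_{j+1}$ and $V_{j+1}$, each of $\nu$-measure at least $\eps_0^{j+1}/2$.
The sets $A_1,\dots,A_r$ are as required.
\end{proof}

The following lemma supplies the raw material for an induced minor.
The branch sets will be taken from~$\cW$, and the subdivision vertices from the supports of the measures~$\lambda_i$.

\begin{lemma}\label{lem:start}
For all integers $t\ge3$ and $r\ge1$ and all $\eps,\eta\in(0,1)$, there are $b,C,c>0$ with the following property.
Let $G\in\F_t$ be an $\eps n$-connected graph on~$n$ vertices with $\had(G)<cn$. Then there are
\begin{itemize}
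\item a family $\cW$ of at least $n/C$ disjoint connected sets of size at most~$b$, and
\item a random tuple $(\lambda_1,\dots,\lambda_r)$ of probability measures on $V(G)$ with pairwise anticomplete supports,
\end{itemize}
such that $\E\lambda_i(y)\le C/n$ for all $i$ and~$y$, and $\lambda_i(\Nb(U))\le\eta$ for all~$i$ and all $U\in\cW$ in every outcome.
\end{lemma}

\begin{proof}
Let $\beta=\eps_0^r/2$ and $s=\lceil32/\beta\rceil$.
Let $d\ge2$ be given by Theorem~\ref{thm:ko} for $K_t^{(1)}$ and $K_{s+1,s+1}$, and let $I=[s]^d$.
A \emph{line} is a set of $s$ points of~$I$ that agree in all coordinates but one.
Call a tuple $x=(x_u)_{u\in I}$ of vertices \emph{valid} if $x_u$ and $x_v$ are anticomplete whenever $u,v$ do not lie on a common line.

\step{Step 1: A distribution on valid tuples.}
For $c$ small, Theorem~\ref{thm:dm} shows that every set of at least $n/2$ vertices contains an independent set of size~$|I|$.
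So there are $m=\lfloor n/(2|I|)\rfloor\ge n/(4|I|)$ disjoint independent sets of size~$|I|$, and each yields a valid tuple.
For $a\colon V(G)\to\mathbb R_{\ge0}$, let
\[
\Phi(a)=\ln\sum_{x\text{ valid}}\exp\Bigl(-\sum_{u\in I}a(x_u)\Bigr)+\frac2m\sum_{y\in V(G)}a(y).
\]
One of our $m$ tuples satisfies $\sum_ua(x_u)\le\frac1m\sum_ya(y)$, so $\Phi(a)\ge\frac1m\sum_ya(y)$.
Hence $\Phi$ attains its minimum at some~$a$.
Let $w(y)=e^{-a(y)}$ and $w(S)=\sum_{y\in S}w(y)$.
Choose a valid tuple~$x$ with probability proportional to $\prod_uw(x_u)$.
Since $\partial\Phi/\partial a(y)\ge0$ at the minimum, we have
\begin{equation}\label{eq:spread}
\sum_{u\in I}\Pr(x_u=y)\le\frac2m\qquad\text{for every }y\in V(G).
\end{equation}

\step{Step 2: The measures.}
In the touching graph of the singletons $(x_u)_{u\in I}$, every edge lies within a line.
So two vertices of this graph have at most~$s$ common neighbours.
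By Lemma~\ref{lem:touch} and Theorem~\ref{thm:ko}, it has fewer than $d|I|/2$ edges.
There are $d|I|/s$ lines, so some line~$\ell$ contains at most $s/2$ edges in expectation.

For $u\in\ell$, let $S_u$ be the set of all $x_v$ such that $u,v$ do not lie on a common line.
Conditional on the entries of~$x$ outside~$\ell$, the entries on~$\ell$ are independent.
The conditional law~$\nu_u$ of~$x_u$ is proportional to~$w$ on $\Nb(S_u)$ and is zero elsewhere.
Let $\nu=\frac1s\sum_{u\in\ell}\nu_u$.
The probability that two independent $\nu$-random vertices touch has expectation at most
\[
\frac{s+2\cdot s/2}{s^2}=\frac2s\le\frac\beta{16}.
\]
It is therefore at most $\beta/4$ with probability at least~$3/4$.

Let $\Theta=\min_{u\in\ell}w(\Nb(S_u))$, which is always positive.
Choose $\tau>0$ such that both $\Theta\ge\tau$ and $\Theta\le\tau$ have probability at least~$1/2$.
Condition on the event, of probability at least~$1/4$, that $\Theta\ge\tau$ and that $\nu$ satisfies the hypothesis of Lemma~\ref{lem:weighted}.
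Let $\lambda_1,\dots,\lambda_r$ be obtained by conditioning~$\nu$ on each of the $r$ sets from that lemma.
Then $\lambda_i\le\nu/\beta$.
Hence $\E\lambda_i(y)\le8/(\beta m)$ by~\eqref{eq:spread}, and
\begin{equation}\label{eq:cover}
\lambda_i(\Nb(U))\le\frac{w(\Nb(U))}{\beta\tau}\qquad\text{for every }U\subseteq V(G).
\end{equation}

\step{Step 3: The family $\cW$.}
Let $Y$ be the union of the members chosen so far, and suppose that $|Y|<\min\{m/4,\eps n/2\}$.
By~\eqref{eq:spread}, the unconditioned tuple~$x$ meets~$Y$ with probability less than~$1/2$.
So some outcome avoids~$Y$ and has $\Theta\le\tau$.
This gives a nonempty set~$S$ that avoids~$Y$, has size at most~$|I|$, and satisfies $w(\Nb(S))\le\tau$.

Every vertex has at least $\eps n/2$ neighbours outside~$Y$.
By averaging, we can add to~$S$ a vertex outside~$Y$ so that $w(\Nb(S))$ is multiplied by at most $1-\eps/2$.
After a bounded number of such additions, $w(\Nb(S))\le\beta\eta\tau$.
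By Lemma~\ref{lem:extend}(i), $S$ extends to a connected set~$U$ of bounded size that avoids~$Y$, and we add $U$ to~$\cW$.
The process yields a linear number of members, and \eqref{eq:cover} gives $\lambda_i(\Nb(U))\le\eta$ for each of them.
\end{proof}

The last lemma performs one round of the construction.
It splits most of the given measures into many parts, by means of a list of sets whose length~$M$ does not depend on the number of measures.
In the application, $\cC$ consists of sets of the form~$\Nb(U)$.

\begin{lemma}\label{lem:split}
For every $\eta'\in(0,1)$ and every integer~$L'$ there are $\eta\in(0,1)$ and positive integers $L\ge L'$ and~$M$ with the following property.
Let $(\lambda_a)_{a\in\cL}$ be a nonempty finite family of probability measures on a finite set~$V$, with average~$\bar\lambda$.
Let $Z\subseteq V$, and let $\cC$ be a family of subsets of~$V$. Suppose that
\begin{enumerate}
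\item $\bar\lambda(Z)\le\eta$, and $\bar\lambda(A)\le\eta$ for all $A\in\cC$; and
\item for every $B\subseteq V$ there is $A\in\cC$ such that $\lambda_a(A\cap B)>0$ for all $a$ with $\lambda_a(B)\ge1/2$.
\end{enumerate}
Then there are $A_1,\dots,A_M\in\cC$, a set $\cL'\subseteq\cL\times[M]$, and probability measures $\lambda_{a,m}$ for $(a,m)\in\cL'$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item at least half of the indices $a\in\cL$ occur in exactly~$L$ elements of~$\cL'$, and the others occur in none;
\item the support of $\lambda_{a,m}$ lies in the support of~$\lambda_a$ and in~$A_m$, and avoids $Z$ and every $A_{m'}$ with $m'\ne m$; and
\item the average of $\lambda_{a,m}(A)$ over $(a,m)\in\cL'$ is at most~$\eta'$, for every $A\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
p=\frac{\eta'}{20},\quad L=\max\{L',\lceil p^{-2}\rceil\},\quad M=\Bigl\lceil\frac{4L}p\Bigr\rceil,\quad\gamma=\frac p{2M^2},\quad\eta=\frac{p\gamma}3.
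\]
Let $\kappa$ be the smallest positive value among the numbers $\lambda_a(y)$, and let $\zeta=p\kappa/8$.

\step{Step 1: A fixed point.}
By (ii), $\cC$ is nonempty.
Let $\pi$ be a probability distribution on~$\cC$, and let $\pi[y]$ be the probability that a $\pi$-random set contains~$y$.
Define $\omega(y)=\max\{0,1-\pi[y]/\gamma\}$ for $y\notin Z$, and $\omega(y)=0$ for $y\in Z$.
For $S\subseteq V$, let
\[
s_a(S)=\sum_{y\in S}\lambda_a(y)\omega(y).
\]
For each~$a$, there is a unique $\theta_a>0$ such that the numbers
\[
g_a(A)=\frac{s_a(A)+\zeta}{s_a(A)+\zeta+\theta_a}\qquad\text{satisfy}\qquad\sum_{A\in\cC}\pi(A)g_a(A)=p.
\]
Let $g(A)$ be the average of $g_a(A)$ over $a\in\cL$.
All these quantities depend continuously on~$\pi$.

As in Nash's proof of the existence of equilibria~\cite{Nash}, map~$\pi$ to the distribution proportional to $\pi(A)+\max\{0,g(A)-p\}$.
By Brouwer's theorem, this map has a fixed point~$\pi$, which we use from now on.
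If $g(A)>p$ held for some~$A$, then at the fixed point it would hold for every $A$ in the support of~$\pi$.
This is impossible, since $\sum_A\pi(A)g(A)=p$.
So $g(A)\le p$ for all $A\in\cC$.
As $s_a(A)\ge\theta_a$ implies $g_a(A)\ge1/2$, we obtain
\begin{equation}\label{eq:threshold}
|\{a\in\cL:s_a(A)\ge\theta_a\}|\le2p|\cL|\qquad\text{for every }A\in\cC.
\end{equation}

\step{Step 2: Most thresholds $\theta_a$ are often approached.}
Let $B=\{y\notin Z:\pi[y]\le\gamma/2\}$.
By (i), we have $\sum_y\bar\lambda(y)\pi[y]\le\eta$, and so $\bar\lambda(V\setminus B)\le\eta+2\eta/\gamma\le p$.
Thus $\lambda_a(B)\ge1/2$ for all but at most $2p|\cL|$ indices~$a$.
Since $\omega\ge1/2$ on~$B$, hypothesis (ii) gives $A\in\cC$ with $s_a(A)\ge\kappa/2$ for all these indices.
By~\eqref{eq:threshold}, at least $(1-4p)|\cL|$ indices therefore satisfy $\theta_a>\kappa/2$.
We call them \emph{active}.

Let $a$ be active, so that $\zeta<p\theta_a/4$.
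If $s_a(A)<p\theta_a/4$, then $g_a(A)<p/2$.
The $\pi$-average of $g_a$ is~$p$ and $g_a\le1$, so
\begin{equation}\label{eq:often}
\Pr_{A\sim\pi}\bigl(s_a(A)\ge p\theta_a/4\bigr)\ge p/2.
\end{equation}

\step{Step 3: Sampling.}
Draw $A_1,\dots,A_M$ independently from~$\pi$, and let $A_m^*=A_m\setminus\bigcup_{m'\ne m}A_{m'}$.
Fix an active index~$a$.
By~\eqref{eq:often}, the number of $m$ with $s_a(A_m)\ge p\theta_a/4$ is binomial with mean at least~$2L$.
By Chebyshev's inequality, it is less than~$L$ with probability at most $2/L\le p$.

Every $y$ with $\omega(y)>0$ has $\pi[y]<\gamma$.
So, given~$A_m$, the expectation of $s_a(A_m\setminus A_m^*)$ is at most $M\gamma\,s_a(A_m)$.
By Markov's inequality, the probability that $s_a(A_m^*)<s_a(A_m)/2$ for some~$m$ is at most $2M^2\gamma=p$.
Hence, with probability at least $1-2p$, there are $L$ values of~$m$ with
\begin{equation}\label{eq:private}
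s_a(A_m^*)\ge p\theta_a/8.
\end{equation}

Since $(1-4p)(1-2p)\ge1/2$, we can fix an outcome in which at least half of the indices~$a$ have $L$ such values.
For each of these indices, put $L$ such pairs $(a,m)$ into~$\cL'$, and let
\[
\lambda_{a,m}(S)=\frac{s_a(S\cap A_m^*)}{s_a(A_m^*)}.
\]
Then (a) and (b) hold.

For (c), let $A\in\cC$.
The sets $A_m^*$ are disjoint, so \eqref{eq:private} gives $\sum_m\lambda_{a,m}(A)\le8/p$ whenever $s_a(A)<\theta_a$.
For each of the remaining indices, of which there are at most $2p|\cL|$ by~\eqref{eq:threshold}, this sum is at most~$L$.
As $|\cL'|\ge L|\cL|/2$, the average in (c) is at most $16/(pL)+4p\le20p=\eta'$.
\end{proof}

We can now complete the proof.

\begin{restateddense}
For every integer $t\ge3$ and every $\eps>0$ there is $c>0$ such that, for every positive integer~$n$, each graph $G\in\F_t$ with at most $n$ vertices and at least $\eps n^2$ edges satisfies $\had(G)\ge cn$.
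\end{restateddense}

\begin{proof}
We may assume that $\eps<1$ and $\eps n\ge2$.
By Theorem~\ref{thm:mader}, $G$ has an $(\eps n/4)$-connected induced subgraph, and this has between $\eps n/4$ and~$n$ vertices.
After renaming $\eps$ and~$n$, it suffices to treat an $\eps n$-connected graph $G\in\F_t$ on exactly~$n$ vertices.

Suppose that $\had(G)<cn$.
Below, a \emph{constant} is a positive number depending only on $t$ and~$\eps$.
There are finitely many of them, and $c$ is chosen last, small enough for all applications of Lemmas~\ref{lem:extend} and~\ref{lem:start}.
Note that $n>1/c$.

\step{Step 1: Parameters and configurations.}
Let $\eta_t=1/2$.
For $l=t,t-1,\dots,1$, let $\eta_{l-1},L_l,M_l$ be the values $\eta,L,M$ given by Lemma~\ref{lem:split} for $\eta'=\eta_l$ and $L'=4^tt^2\prod_{l'>l}M_{l'}^2$.
Let $L_0=4^tt^2\prod_{l=1}^tM_l^2$.
Apply Lemma~\ref{lem:start} with $r=L_0$ and $\eta=\eta_0$, and let $\cW$ be the resulting family.

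A \emph{configuration of depth~$j$} consists of sets $U_{l,m}\in\cW$ for $l\in[j]$ and $m\in[M_l]$, a set of \emph{labels} $\cL\subseteq[L_0]\times[M_1]\times\dots\times[M_j]$, and a probability measure $\lambda_a$ on $V(G)$ for each $a\in\cL$.
We require the following.
\begin{enumerate}[label=(C\arabic*)]
\item $U_{l,m}$ and $U_{l',m'}$ are anticomplete whenever $l\ne l'$.
\item If two labels differ in their first entry, then their measures have anticomplete supports.
\item If $a=(m_0,\dots,m_j)\in\cL$ and $\lambda_a(y)>0$, then $y$ touches $U_{l,m}$ if and only if $m\ne m_l$.
\item We have $|\cL|\ge2^{-j}L_0\cdots L_j$.
For each~$l$, the labels with given entries $m_0,\dots,m_{l-1}$ take at most~$L_l$ different values of~$m_l$.
\end{enumerate}
For a configuration, let $S$ be the union of its sets $U_{l,m}$, and let $\bar\lambda$ be the average of its measures.
Its \emph{load} at a vertex~$y$ is $\bar\lambda(y)+1$ if $y\in S$, and $\bar\lambda(y)$ otherwise.
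The numbers $|S|$ and $|\cL|$, and hence the total load, are bounded by a constant.

\step{Step 2: Increasing the depth.}
We prove the following by induction on~$j$, for $0\le j\le t$.

\begin{claim}
There are a constant~$C_j$, a family $\cW_j\subseteq\cW$ with $|\cW_j|\ge n/C_j$, and a random configuration of depth~$j$ with two properties.
Its expected load at each vertex is at most $C_j/n$.
In every outcome, $\bar\lambda(\Nb(U))\le\eta_j$ for all $U\in\cW_j$ that are anticomplete to~$S$.
\end{claim}

For $j=0$, this is Lemma~\ref{lem:start}.
Assume it for some $j<t$.
Consider any set $Z\subseteq V(G)$ with $|Z|\le\eta_jn/(2C_j)$, and let $\cW(Z)$ consist of the members of~$\cW_j$ that avoid~$Z$.
Then $|\cW(Z)|\ge n/(2C_j)$.
We first construct one configuration of depth $j+1$ such that
\begin{equation}\label{eq:one}
\begin{gathered}
\text{its load on $Z$ is zero, and}\\
\text{$\bar\lambda(\Nb(U))\le\eta_{j+1}$ for all $U\in\cW(Z)$ anticomplete to its set~$S$.}
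\end{gathered}
\end{equation}

By Markov's inequality, the random configuration of depth~$j$ has total load less than~$\eta_j$ on~$Z$ with probability at least~$1/2$.
Condition on this event.
Then $S\cap Z=\emptyset$ and $\bar\lambda(Z)\le\eta_j$.
For each outcome, let
\[
\cC=\{\Nb(U):U\in\cW(Z)\text{ is anticomplete to }S\}.
\]
Hypothesis (i) of Lemma~\ref{lem:split} holds with $\eta=\eta_j$.

Suppose that hypothesis (ii) fails in every outcome, and choose in each outcome a set~$B$ witnessing this.
For each label~$a$ with $\lambda_a(B)\ge1/2$, draw a vertex~$y_a$ from $\lambda_a$ conditioned on~$B$.
Let $S^+$ consist of $S$ and these vertices.
Its size is bounded by a constant, and for every vertex~$y$,
\[
\Pr(y\in S^+)\le4L_0\cdots L_j\,C_j/n.
\]
By Lemma~\ref{lem:extend}(ii), some outcome of~$S^+$ is anticomplete to some $U\in\cW(Z)$.
In that outcome, $\Nb(U)$ belongs to~$\cC$ and contains all the vertices $y_a$, which contradicts the choice of~$B$.

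So Lemma~\ref{lem:split} applies to some outcome.
It gives sets $A_m=\Nb(U_{j+1,m})$ for $m\in[M_{j+1}]$, where each $U_{j+1,m}\in\cW(Z)$ is anticomplete to~$S$.
Add these sets $U_{j+1,m}$ to the configuration, and replace the labels and measures by $\cL'$ and the~$\lambda_{a,m}$.
Conclusions (a) and (b) of the lemma give (C1)--(C4) and zero load on~$Z$.
Conclusion (c) gives the rest of~\eqref{eq:one}.

We now repeat this construction $n'$ times.
Each time, we take $Z$ to be the set of vertices at which the configurations built so far have combined load at least~$1$.
The size of~$Z$ is at most the sum of all their loads.
So we can take $n'$ to be at least a constant times~$n$ while keeping $|Z|\le\eta_jn/(2C_j)$ to the end.
Each configuration adds load at most~$2$ at a vertex, and none on the current set~$Z$.
Hence the combined load at every vertex stays below~$3$.

Choose one of the $n'$ configurations uniformly at random, and let $\cW_{j+1}=\cW(Z)$ for the final set~$Z$.
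The expected load at each vertex is at most $3/n'$.
Since $Z$ only grows, \eqref{eq:one} applies to all members of~$\cW_{j+1}$.
This proves the claim.

\step{Step 3: Finding $K_t^{(1)}$.}
Fix a configuration of depth~$t$.
A \emph{completion} of $(m_0,\dots,m_{l-1})$ is a tuple $(m_l,\dots,m_t)$ that extends it to a label.
We show by downward induction on~$l$ that any set of at least $2^{-t-l}L_l\cdots L_t$ completions of one initial segment contains a product $X_l\times\dots\times X_t$, where $|X_l|=t^2$ and all other factors have size~$2$.

For $l=t$, this holds because $L_t\ge4^tt^2$.
Let $l<t$.
By (C4), the entry~$m_l$ takes at most $L_l$ values, and each occurs in at most $L_{l+1}\cdots L_t$ completions.
So at least $2^{-t-l-1}L_l\ge t^2\prod_{l'>l}M_{l'}^2$ values each occur in at least $2^{-t-l-1}L_{l+1}\cdots L_t$ of the given completions.
By induction, each of these values is followed by a product of two-element sets.
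There are at most $\prod_{l'>l}M_{l'}^2$ such products, so $t^2$ values share the same one.
This completes the induction.

Taking $l=0$ and using (C4), we find $X_0\times\dots\times X_t\subseteq\cL$ with $|X_0|=t^2$ and $X_l=\{m_l,m_l'\}$ for $l\in[t]$.
Let $U_l=U_{l,m_l}$.
Assign distinct elements $i_e\in X_0$ to the two-element subsets~$e$ of~$[t]$.
For each~$e$, take the label with first entry~$i_e$ whose entry for $l\in[t]$ is $m_l'$ if $l\in e$, and $m_l$ otherwise.
Choose a vertex $y_e$ in the support of its measure.

The connected sets $U_1,\dots,U_t$ are pairwise anticomplete by (C1), and the vertices~$y_e$ are pairwise anticomplete by (C2).
By (C3), $y_e$ touches $U_l$ exactly when $l\in e$.
So their touching graph is $K_t^{(1)}$.
By Lemma~\ref{lem:touch}, this contradicts $G\in\F_t$.
\end{proof}

\end{document}
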